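\documentclass[10pt,twoside]{amsart}
\usepackage{amssymb,mathrsfs,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ffi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ab}{\operatorname{Ab}}
\newcommand{\can}{\operatorname{can}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Pair}{\operatorname{Pair}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Quad}{\operatorname{Quad}}
\newcommand{\quis}{\operatorname{quis}}
\newcommand{\Sum}{\operatorname{sum}}

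\title[Forms on chain complexes]{Higher $K$-theory of forms on chain complexes.\\
A proof without localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Schlichting's theorem that an exact form category with strong duality and its category of bounded chain complexes have the same Grothendieck-Witt space. The proof consists of an explicit homotopy, which gives Additivity, and a single algebraic surgery. It uses no localization or fibration theorem for Hermitian $K$-theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(\E,\sharp,\can,Q)$ be an exact form category with strong duality in the sense of \cite{Sch21}. In \cite{Sch24}, Schlichting extends $Q$ to bounded chain complexes and proves that placing objects in degree $0$ gives a homotopy equivalence
\begin{equation}\label{eqn:main}
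GW(\E,Q)\stackrel{\sim}{\longrightarrow} GW(\Ch_b\E,\quis,Q).
\end{equation}
This is \cite[Theorem 10.5]{Sch24}; the case of symmetric forms is \cite[Proposition 6]{Sch10b}. It is used in \cite{MS24} to identify the Hermitian $K$-theory of exact categories with that of \cite{CDH}.

In this paper we give a shorter proof of (\ref{eqn:main}) in the same generality (Theorem \ref{thm:main}). The original proof rests on a Fibration Theorem for a change of weak equivalences. That theorem requires localization for $s$-filtering subcategories, a cone category of infinite diagrams and an Eilenberg swindle \cite[\S\S 5, 6, 9]{Sch24}, and it draws on the symmetric case in \cite{Sch10a}, \cite{Sch10b}. Surjectivity on $\pi_0$ is then proved separately from a presentation of $GW_0$. We need none of these steps.

Our argument has three parts. We first prove Additivity (Theorem \ref{thm:add}), directly for categories with weak equivalences, by a homotopy which moves the graded pieces of a filtered quadratic space apart until the filtration splits. Additivity reduces (\ref{eqn:main}) to the classical Gillet-Waldhausen Theorem in $K$-theory and a statement about the infinitely iterated $\RR_\bullet$-construction (Proposition \ref{prop:criterion}). There, a natural sublagrangian reduction is a homotopy, and an inverse can be written down: it sends a complex with form $\ffi$ to the cokernel of one differential in the cone of $\ffi$ (Lemma \ref{lem:surgery} and Proposition \ref{prop:stable}). The results quoted without proof are listed at the end of \S\ref{sec:filtered}. None of them concerns forms.

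Several of the ideas have a history. The homotopy in \S\ref{sec:add} is a self-dual variant of Grayson's proof of Additivity in $K$-theory \cite{Gra11}. For other proofs of Hermitian Additivity see \cite{Sch10a}, \cite[\S\S 3, 8]{Sch24} and \cite{CDH}. Comparing Grothendieck-Witt spaces by comparing $K$-theory and $L$-theory is a method familiar from \cite{Sch17} and \cite{CDH}, and the infinitely iterated construction plays the role of $L$-theory here. Closest to our use of this method is Harpaz's appendix to \cite{HS21}, which treats the split exact case using $\infty$-categories. The cokernel in \S\ref{sec:surgery} is a version of Ranicki's instant surgery obstruction \cite[\S 4]{Ran80}; see also \cite{Bal01} for Witt groups of exact categories when $2$ is invertible. What is added here is that these constructions can be carried out for arbitrary exact form categories, and naturally enough to yield (\ref{eqn:main}).

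\section{Forms on filtered objects}\label{sec:filtered}

We recall the definitions of \cite[\S\S 2, 6]{Sch21} and \cite[\S 7]{Sch24}. Let $\A$ be a small exact category with an exact duality $\sharp$ which is strong, that is, $\can:1\to\sharp\sharp$ is an isomorphism. For $f:X\to Y^\sharp$ write $\bar f=f^\sharp\can_Y$. An {\em exact form category} has in addition a functor $Q:\A^{op}\to\Ab$, with $Q(f)$ written $f^\bullet$, and natural homomorphisms
$$\A(X,X^\sharp)\stackrel{\tau}{\longrightarrow}Q(X)\stackrel{\rho}{\longrightarrow}\A(X,X^\sharp).$$
Given $\xi\in Q(Y)$ and subobjects $U,V$ of $Y$, we write $U\perp V$ if the map $U\to V^\sharp$ induced by $\rho(\xi)$ is zero. The axioms are as follows.
\begin{enumerate}[label=(Q\arabic*)]
\item $\tau(\bar f)=\tau(f)$, $\overline{\rho(\xi)}=\rho(\xi)$ and $\rho\tau(f)=f+\bar f$.
\item $(f+g)^\bullet\xi=f^\bullet\xi+g^\bullet\xi+\tau(g^\sharp\rho(\xi)f)$.
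\item If $X\rightarrowtail Y\twoheadrightarrow Z$ is admissible exact, then $Q(Z)\to Q(Y)$ is injective, and its image consists of the forms $\xi$ with $\xi_{|X}=0$ and $X\perp Y$.
\end{enumerate}
By (Q2), a form on a direct sum is determined by its restrictions to the summands and the pairings between distinct summands.

For brevity, a {\em form category} will be an exact form category with strong duality and a set $w$ of weak equivalences preserved by $\sharp$, in the sense of \cite[\S 2]{Sch10b}. In particular, $w$ is closed under composition, push-outs along admissible monomorphisms and pull-backs along admissible epimorphisms. Hence a map of admissible exact sequences which is in $w$ at both ends is in $w$ in the middle, as one sees by factoring it through the push-out. If $w$ is not specified, it is the set $i$ of isomorphisms. As usual, we assume that there is only one zero object.

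A {\em quadratic space} is a pair $(X,\xi)$ with $\xi\in Q(X)$ and $\rho(\xi)\in w$. Quadratic spaces and form preserving weak equivalences make up the category $w\Quad\A$.

Let $T_p$ be the ordered set of integers $\{-p-1,\dots,p\}$ with involution $t'=-1-t$. A monotone map $[p]\to[q]$ extends uniquely to a map $T_p\to T_q$ commuting with the involutions. Let $\RR_p\A=S_{2p+1}\A$ be Waldhausen's category of diagrams $A=(A_{st})$, indexed by the pairs $s\leq t$ in $T_p$. Thus $A$ is an object $M=A_{p'p}$, its {\em total object}, with an admissible filtration
$$0=M_{p'}\subset\dots\subset M_{-1}\subset M_0\subset\dots\subset M_p=M$$
and a choice of subquotients $A_{st}=M_t/M_s$. Put $\gr_kA=A_{k-1,k}$ for $|k|\leq p$.

The category $\RR_p\A$ is a form category with pointwise exact sequences and weak equivalences, and with duality $(A^\sharp)_{st}=(A_{t's'})^\sharp$. By definition, a form on $A$ is a symmetric map $\ffi:A\to A^\sharp$ together with forms $\xi_{st}\in Q(A_{st})$ for $s+t<0$, compatible under restriction, such that $\rho(\xi_{st})$ is the composite of $A_{st}\to A_{t's'}$ and $\ffi_{t's'}$. This is the same as a form $\xi\in Q(M)$ satisfying
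\begin{equation}\label{eqn:compatible}
\xi_{|M_{-1}}=0\qquad\text{and}\qquad M_s\perp M_t\ \text{ for }s+t<0.
\end{equation}
Indeed, the second condition says that $\rho(\xi)$ extends, necessarily uniquely, to a map $A\to A^\sharp$. The form $\xi_{st}$ has to pull back to $\xi_{|M_t}$. For $s=t=-1$ this forces the first condition, and given (\ref{eqn:compatible}), all $\xi_{st}$ exist uniquely by (Q3). The pair $(A,\xi)$ is a quadratic space if and only if the induced pairings $\gr_kA\to(\gr_{-k}A)^\sharp$ are weak equivalences.

Applying this twice, a form on an object of $\RR_p\RR_n\A$ is a form on the total object which satisfies (\ref{eqn:compatible}) for both filtrations. Hence $\RR_p\RR_n\A=\RR_n\RR_p\A$ as form categories. Write $\RR^{(r)}_\bullet$ for the $r$-fold iterate of $\RR_\bullet$, and put
$$P^r(\A)=|w\Quad\RR^{(r)}_\bullet\A|,\qquad B^r(\A)=|w\RR^{(r)}_\bullet\A|.$$
Since $\RR_0\A=\A$, the inclusion of $0$-simplices in the outermost variable embeds $P^r(\A)$ in $P^{r+1}(\A)$. We denote the union by $P^\infty(\A)$.

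\begin{definition}
The {\em Grothendieck-Witt space} $GW(\A)=GW(\A,w,Q)$ is the homotopy fibre over $0$ of the map $P^1(\A)\to|wS_\bullet\A|$ which forgets forms and restricts diagrams along $[p]\subset T_p$.
\end{definition}

Besides Quillen's Theorem A \cite{Qui73}, we use the following standard results.
\begin{enumerate}[label=(S\arabic*),leftmargin=*]
\item A small exact category $\E$ embeds as a full, extension closed subcategory of an abelian category such that the embedding preserves and detects exactness. If $\E$ is {\em semi-idempotent complete}, that is, if every map with a section has a kernel, then $\E$ can be assumed closed under kernels of epimorphisms. The idempotent completion of any $\E$ is exact, with exact sequences the retracts of those of $\E$. It contains $\E$ as an extension closed subcategory, and the inclusion detects exactness \cite[A.7.1, A.7.16, A.9.1]{TT90}.
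\item A degreewise homotopy equivalence of bisimplicial sets is a homotopy equivalence. A sequence of bisimplicial sets with constant composition which is degreewise a homotopy fibration with connected base is a homotopy fibration \cite[Lemmas 5.1, 5.2]{Wal78}.
\item The edgewise subdivision map $B^1(\A)\to|wS_\bullet\A|$ is a homotopy equivalence \cite[Lemma 1]{Sch10b}. Taking graded pieces gives a homotopy equivalence $|wS_\bullet S_n\A|\to|wS_\bullet\A|^n$ \cite[\S\S 1.4, 1.5]{Wal85}. Hence $B^r(S_n\A)\simeq B^r(\A)^n$ for $r\geq1$.
\item If $\E$ is semi-idempotent complete, then $|iS_\bullet\E|\to|\quis S_\bullet\Ch_b\E|$ is a homotopy equivalence \cite[Theorem 1.11.7]{TT90}.
\item Let $X$ be a $\Gamma$-space in the sense of Segal, for instance the realization of a symmetric monoidal category. Its classifying space $\mathbf BX$ is connected, and $\mathbf B$ commutes with realization of simplicial objects. The natural map $X\to\Omega\mathbf BX$ induces $H_*(X)[\pi_0(X)^{-1}]\cong H_*(\Omega\mathbf BX)$, and it is a homotopy equivalence if $\pi_0X$ is a group \cite{Seg74}, \cite{MS76}.
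\end{enumerate}
The last of these is needed only when $\E$ is not semi-idempotent complete.

\section{Additivity}\label{sec:add}

\begin{theorem}[Additivity]\label{thm:add}
For every form category $\A$ and every $n\geq0$, the map
$$(\gr_0,\gr_1,\dots,\gr_n):P^1(\RR_n\A)\longrightarrow P^1(\A)\times B^1(\A)^n$$
is a homotopy equivalence.
\end{theorem}

\begin{proof}
Let $\Pair\A$ be the category of triples $(U,V,f)$ with $f:U\to V^\sharp$ in $w$. Its maps are the pairs of weak equivalences which preserve the pairings $f$. The functor $\Pair\A\to w\A:(U,V,f)\mapsto U$ is fibred, and the fibre over $U$ has the final object $(U,U^\sharp,\can)$. By Theorem A, it is a homotopy equivalence. So, with $X_p=w\Quad\RR_p\RR_n\A$, it suffices to show that the simplicial functor
$$\gr:X_\bullet\longrightarrow w\Quad\RR_\bullet\A\times(\Pair\RR_\bullet\A)^n,$$
which records $\gr_0$ with its form and the pairings $\gr_k\to(\gr_{-k})^\sharp$ for $k>0$, is a homotopy equivalence. In the other direction, let $\Sum$ send $(U_0,\xi_0)$ and $(U_k,U_{-k},f_k)_{k>0}$ to $\bigoplus_{k=-n}^nU_k$, filtered by partial sums and equipped with the form
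$$\pr_0^\bullet\xi_0+\sum_{k>0}\tau(\pr_{-k}^\sharp f_k\pr_k).$$
Then $\gr\circ\Sum\cong1$. We will construct a self-map $h_2$ of $|X_\bullet|$ such that
\begin{equation}\label{eqn:goal}
h_2\simeq1\qquad\text{and}\qquad h_2\simeq\Sum\circ\gr\circ\, h_2.
\end{equation}
This gives $\Sum\circ\gr\simeq1$ and proves the theorem.

\medskip\noindent{\bf Step 1. Subquotients.}
Embed $\A$ in an abelian category as in (S1). An object $(A,\xi)$ of $X_p$ has a total object $M$ with two filtrations, $(M_t)_{t\in T_p}$ and $(F_k)_{k\in T_n}$. In this proof, $\gr_k$ always refers to $F$. Since $M_t\to M$ is an admissible monomorphism in $\RR_n\A$, the filtration of $M_t$ is given by $M_{t,k}=M_t\cap F_k$.

Let $D_p$ be the poset of order reversing maps $\delta:\{-n,\dots,n\}\to T_p$, ordered pointwise. It has the order reversing involution $\delta'(k)=\delta(-k)'$. For $\delta\leq\eps$ in $D_p$ put
$$M_\delta=\sum_kM_{\delta(k),k}\subset M,\qquad A_{\delta\eps}=M_\eps/M_\delta,$$
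with the filtrations induced by $F$. The summands of $M_\delta$ with index $l>k$ lie in $M_{\delta(k)}$, so the modular law gives $M_\delta\cap F_k=\sum_{l\leq k}M_{\delta(l),l}$. Thus $\gr_kM_\delta=\gr_kM_{\delta(k)}$ as subobjects of $\gr_kM$, and
\begin{equation}\label{eqn:gr}
\gr_kA_{\delta\eps}=\gr_kA_{\delta(k),\eps(k)}.
\end{equation}
As $\A$ is closed under extensions, $M_\delta\subset M_\eps\subset M$ are admissible subobjects in $\RR_n\A$. Moreover, the exact sequences
$$M_{\delta(k),k-1}\rightarrowtail(M_\delta\cap F_{k-1})\oplus M_{\delta(k),k}\twoheadrightarrow M_\delta\cap F_k$$
show that $\bigoplus_kM_{\delta(k),k}\to M_\delta$ is an admissible epimorphism in $\A$.

We claim that
\begin{equation}\label{eqn:perp}
M_\delta\perp M_{\delta'},\qquad\text{and}\qquad\xi_{|M_\delta}=0\ \text{ if }\delta\leq\delta'.
\end{equation}
The summands $M_{\delta(k),k}$ and $M_{\delta'(l),l}$ are orthogonal for $k+l<0$ because $F_k\perp F_l$. They are orthogonal for $k+l\geq0$ because then $\delta(k)\leq\delta(-l)=\delta'(l)'$. This proves the first claim. Let $\delta\leq\delta'$, so that $\delta(0)<0$. Then $M_{\delta(k),k}$ lies in $F_{-1}$ for $k<0$ and in $M_{-1}$ for $k\geq0$. So $\xi$ vanishes on these summands, and they are pairwise orthogonal by the first claim. The second claim now follows from (Q2) and (Q3).

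Let $\Lambda_p=\{\eps\in D_p\mid\eps'\leq\eps\}$. A $q$-simplex $u:[q]\to\Lambda_p$ of its nerve extends to a monotone map $u:T_q\to D_p$ commuting with the involutions. Define
$$(u^*A)_{st}=A_{u(s),u(t)}.$$
By (\ref{eqn:perp}) and (Q3), $\xi$ induces a form on the total object of $u^*A$, and this form satisfies (\ref{eqn:compatible}) for both filtrations. Under (\ref{eqn:gr}), its pairings on graded pieces are among the weak equivalences $\gr_kA_{st}\to(\gr_{-k}A_{t's'})^\sharp$ induced by $\xi$. Hence $u^*A$ is a quadratic space. By (\ref{eqn:gr}) again, $u^*$ preserves weak equivalences. So we have functors $u^*:X_p\to X_q$.

To make these strictly natural, choose once and for all a quotient $V/U$ for each pair of admissible subobjects $U\subset V$ of each object $Y$ of $\RR_n\A$, with $Y/0=Y$. Form $A_{\delta\eps}$ as the chosen subquotient of $Y=A_{\delta(n),\eps(-n)}$. The two subobjects of $Y$ involved depend only on the restriction of $A$ to the values of $\delta$ and $\eps$. Therefore $u^*\theta^*=(\theta u)^*$ and $\theta^*u^*=(u\theta)^*$ for simplicial operators $\theta$. We obtain maps
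$$e_p:|X_p|\times|\Lambda_p|\longrightarrow|X_\bullet|$$
satisfying $e_p(\theta^*y,g)=e_q(y,\theta_*g)$ for $\theta:[p]\to[q]$. The constant functions form a subposet $[p]\subset\Lambda_p$, and on $|X_p|\times\Delta^p$ the map $e_p$ is the canonical one.

\medskip\noindent{\bf Step 2. Splitting.}
Let $\Lambda^s_p\subset\Lambda_p$ consist of those $\eps$ with
$$\eps(k)\leq\eps'(k-1)\qquad\text{for }-n<k\leq n.$$
We show that $u^*\cong\Sum\circ\gr\circ\,u^*$ for every simplex $u$ of $\Lambda^s_p$. Let $\delta=u(s)$ and $\eps=u(t)$ with $s\leq t$. Since $u(q)'\leq\delta\leq\eps\leq u(q)$, we have $\eps(k)\leq\delta(k-1)$. The kernel of $M_{\eps(k),k}\twoheadrightarrow\gr_kA_{\delta\eps}$ is $M_{\delta(k),k}+M_{\eps(k),k-1}$, and by this inequality it lies in $M_\delta$. Hence the image $U_k$ of $M_{\eps(k),k}$ in $A_{\delta\eps}$ maps isomorphically to $\gr_kA_{\delta\eps}$. This splits the filtration:
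$$A_{\delta\eps}=\bigoplus_kU_k.$$
The splitting involves no choices. It is natural in $A$ and $(s,t)$, and compatible with simplicial operators in $p$ and $q$.

It remains to compare forms on the total object, where $\delta=\eps'$. For $k+l<0$ we have $U_k\perp U_l$ because $F_k\perp F_l$. For $k+l>0$ we have $U_k\perp U_l$ because $\eps(k)\leq\delta(k-1)\leq\delta(-l)=\eps(l)'$. The form vanishes on $U_k$ for $k<0$ because $\xi$ vanishes on $F_{-1}$, and for $k>0$ because $\eps(k)\leq\delta(0)<0$. Only the form on $U_0$ and the pairings of $U_k$ with $U_{-k}$ are left. By (Q2), the splitting is an isometry.

\medskip\noindent{\bf Step 3. The homotopy.}
A point in the realization of a finite poset $\Lambda$ is a monotone map $f:(0,1)\to\Lambda$, up to change at finitely many points. Its barycentric coordinate at $\lambda$ is the length of $f^{-1}(\lambda)$; compare \cite{Dri04}. Extend $f\in\Delta^p$ to a monotone map $f:(-1,1)\to T_p$ by $f(-x)=f(x)'$ for $x>0$. For $0\leq a\leq2$ define
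\begin{equation}\label{eqn:slide}
f_a:(0,1)\to D_p,\qquad f_a(x)(k)=f\left(\frac{x-ak}{1+an}\right).
\end{equation}
This is increasing in $x$ and decreasing in $k$. Apart from finitely many $x$, we have
$$f_a(x)'(k)=f\left(\frac{-x-ak}{1+an}\right)\leq f_a(x)(k),$$
so $f_a\in|\Lambda_p|$. Clearly $f_0=f$. Since $x-2k\leq-x-2(k-1)$ for $x\leq1$, we have $f_2\in|\Lambda^s_p|$. The barycentric coordinates of $f_a$ are lengths of intersections of intervals whose end points depend continuously on $(a,f)$, so $f_a$ is continuous in $(a,f)$. Finally, $(\theta_*f)_a=\theta_*(f_a)$. Therefore
$$h_a:|X_\bullet|\to|X_\bullet|:[y,f]\mapsto e_p(y,f_a),\qquad y\in|X_p|,\ f\in\Delta^p,$$
is a well-defined homotopy from $h_0=1$ to $h_2$. The natural isometries of Step 2 give homotopies $e_p\simeq\Sum\circ\gr\circ\,e_p$ on $|X_p|\times|\Lambda_p^s|$ which are compatible as $p$ varies. This proves (\ref{eqn:goal}).
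\end{proof}

\section{The iterated $\RR_\bullet$-construction}

The homotopy fibrations in the next proof also appear in \cite[\S 4]{Sch17} and \cite[\S 8]{Sch24}, where they are used to construct the Grothendieck-Witt spectrum.

\begin{proposition}\label{prop:criterion}
Let $\A\to\B$ be an exact functor between form categories which preserves dualities, forms and weak equivalences. If
$$|wS_\bullet\A|\to|wS_\bullet\B|\qquad\text{and}\qquad P^\infty(\A)\to P^\infty(\B)$$
are homotopy equivalences, then so is $GW(\A)\to GW(\B)$.
\end{proposition}

\begin{proof}
Let $r\geq1$. Theorem \ref{thm:add}, applied degreewise to $\RR_\bullet^{(r-1)}\A$, and (S3) show that $\gr_0$ and restriction along $[n]\subset T_n$ define a homotopy equivalence
$$P^r(\RR_n\A)\stackrel{\sim}{\longrightarrow}P^r(\A)\times B^r(S_n\A).$$
Its composition with the degeneracy $P^r(\A)\to P^r(\RR_n\A)$ is the inclusion of the first factor. The second factor is connected. Realizing in $n$, we obtain from (S2) a natural homotopy fibration
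$$P^r(\A)\longrightarrow P^{r+1}(\A)\longrightarrow|n\mapsto B^r(S_n\A)|.$$
By (S3) and induction on $r$, the first hypothesis implies that $B^r(\A)\to B^r(\B)$ is a homotopy equivalence. By (S3) again, so is the map between the bases of these fibrations for $\A$ and $\B$. Hence, for $y\in P^1(\B)$, the homotopy fibre of $P^r(\A)\to P^r(\B)$ over $y$ maps by a homotopy equivalence to that of $P^{r+1}(\A)\to P^{r+1}(\B)$. By compactness of spheres, these homotopy fibres are all equivalent to that of $P^\infty(\A)\to P^\infty(\B)$, which is contractible. Since $y$ is arbitrary, $P^1(\A)\to P^1(\B)$ is a homotopy equivalence. The proposition now follows from the definition of $GW$.
\end{proof}

\section{Surgery on chain complexes}\label{sec:surgery}

Let $\E$ be an exact form category with strong duality. We use the conventions of \cite[\S 10]{Sch24} for the category $\Ch_b\E$ of bounded chain complexes. Exact sequences are defined degreewise. The dual of $(E,d)$ has $(E_{-i})^\sharp$ in degree $i$, with differential $(-1)^{i+1}(d_{1-i})^\sharp$, and the double dual identification is $(-1)^i\can$ in degree $i$. Below, $E_i^\sharp$ and $d_i^\sharp$ stand for $(E_i)^\sharp$ and $(d_i)^\sharp$. The cone of $f:E\to F$ has $F_i\oplus E_{i-1}$ in degree $i$ and differential $\left(\begin{smallmatrix}d&f\\0&-d\end{smallmatrix}\right)$. A complex is {\em strictly acyclic} if it is spliced together from admissible exact sequences, and {\em acyclic} if it is homotopy equivalent to such a complex. The set $\quis$ consists of the maps with acyclic cone.

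\begin{definition}[{\cite[Definition 10.2]{Sch24}}]\label{dfn:chainform}
A form on $E\in\Ch_b\E$ is a pair $(\xi,\ffi)$ of a form $\xi\in Q(E_0)$ and a chain map $\ffi:E\to E^\sharp$ such that
$$\bar\ffi=\ffi,\qquad d_1^\bullet\xi=0,\qquad\rho(\xi)=\ffi_0.$$
One sets $\rho(\xi,\ffi)=\ffi$ and $\tau(f)=(\tau(f_0),f+\bar f)$.
\end{definition}

This makes $(\Ch_b\E,\quis)$ a form category. Indeed, (Q1)--(Q3) hold for the components $\xi$ and $\ffi$ separately, and the three equations can be checked after pulling back along an admissible epimorphism.

\begin{lemma}\label{lem:surgery}
Let $(\xi,\ffi)$ be a form on $E\in\Ch_b\E$ such that $\Cone(\ffi)$ is strictly acyclic. Then there are a complex $\hat E$, a form $(\zeta,\hat\ffi)$ on $\hat E$ with $\hat\ffi$ an isomorphism, and a form preserving quasi-isomorphism
$$\eta:(E,\xi,\ffi)\longrightarrow(\hat E,\zeta,\hat\ffi),$$
all functorial for form preserving isomorphisms of $E$. In particular, $N(E)=(\hat E_0,\zeta)$ is a quadratic space in $\E$. If $E$ is concentrated in degree $0$, then $\eta$ is an isomorphism.
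\end{lemma}

\begin{proof}
In degrees $2,1,0$, the complex $C=\Cone(\ffi)$ is
$$E_{-2}^\sharp\oplus E_1
\xrightarrow{\ \partial_2=\left(\begin{smallmatrix}-d_{-1}^\sharp&\ffi_1\\0&-d_1\end{smallmatrix}\right)\ }
E_{-1}^\sharp\oplus E_0
\xrightarrow{\ \partial_1=\left(\begin{smallmatrix}d_0^\sharp&\ffi_0\\0&-d_0\end{smallmatrix}\right)\ }
E_0^\sharp\oplus E_{-1}.$$
By strict acyclicity, $\partial_2$ has a cokernel $\pi:C_1\twoheadrightarrow N$, the map $C_2\to\ker\pi$ is an admissible epimorphism, and $\partial_1$ is $\pi$ followed by an admissible monomorphism. Consider the form
$$\nu=(0\ \ 1)^\bullet\xi+\tau\begin{pmatrix}0&0\\d_0^\sharp&0\end{pmatrix}\in Q(C_1).$$
We have $\partial_2^\bullet\nu=0$, since $d_1^\bullet\xi=0$ and $d_1^\sharp d_0^\sharp=0$. Moreover,
\begin{equation}\label{eqn:rhonu}
\rho(\nu)=\begin{pmatrix}0&\can\circ\,d_0\\d_0^\sharp&\ffi_0\end{pmatrix}
=\begin{pmatrix}0&-\can\\1&0\end{pmatrix}\partial_1=j\pi
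\end{equation}
for an admissible monomorphism $j:N\rightarrowtail C_1^\sharp$. By (Q3), $\nu$ vanishes on $\ker\pi$, and $\nu=\pi^\bullet\zeta$ for a unique $\zeta\in Q(N)$. As $\rho(\nu)$ is symmetric, we have $j\pi=\pi^\sharp\rho(\zeta)\pi=\pi^\sharp\bar\jmath$. So $\pi^\sharp\rho(\zeta)=j$ is an admissible monomorphism and $\rho(\zeta)\pi=\bar\jmath$ is an admissible epimorphism. Thus $\rho(\zeta)$ is both monic and epic in the abelian category of (S1), and hence an isomorphism.

Let $\hat E$ agree with $E^\sharp$ in positive degrees and with $E$ in negative degrees, and join the two halves through $\hat E_0=N$:
$$\hat E:\qquad\cdots\to E_{-2}^\sharp\xrightarrow{-d_{-1}^\sharp}E_{-1}^\sharp\xrightarrow{\ \hat d_1\ }N\xrightarrow{\ \hat d_0\ }E_{-1}\xrightarrow{d_{-1}}E_{-2}\to\cdots$$
Here $\hat d_1=\pi\left(\begin{smallmatrix}1\\0\end{smallmatrix}\right)$, and $\hat d_0$ is defined by $\hat d_0\pi=(0\ \ d_0)$. Put
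$$\eta_i=\begin{cases}\ffi_i&i>0\\ \pi\left(\begin{smallmatrix}0\\1\end{smallmatrix}\right)&i=0\\1&i<0,\end{cases}
\qquad\qquad
\hat\ffi_i=\begin{cases}1&i>0\\ \rho(\zeta)&i=0\\(-1)^i\can&i<0.\end{cases}$$
The two columns of $\pi\partial_2=0$ read $\hat d_1d_{-1}^\sharp=0$ and $\hat d_1\eta_1=\eta_0d_1$. The definition of $\hat d_0$ gives $\hat d_0\hat d_1=0$, $d_{-1}\hat d_0=0$ and $\hat d_0\eta_0=d_0$. So $\hat E$ is a complex and $\eta$ is a chain map.

The graded isomorphism $\hat\ffi$ is symmetric. By symmetry, it is a chain map once it commutes with the differentials $\hat d_i$ for $i\geq1$. This is clear for $i>1$. For $i=1$ we need $\rho(\zeta)\hat d_1=\hat d_0^\sharp$, and after composition with the monomorphism $\pi^\sharp$, both sides become the first column of (\ref{eqn:rhonu}). Restricting $\nu$ to the two summands of $C_1$ gives $\hat d_1^\bullet\zeta=0$ and $\eta_0^\bullet\zeta=\xi$. In particular, $(\zeta,\hat\ffi)$ is a form on $\hat E$. The symmetric maps $\eta^\sharp\hat\ffi\eta$ and $\ffi$ agree in degrees $\geq0$, hence in all degrees. So $\eta$ preserves forms.

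Finally, $\eta$ is the identity on the subcomplexes in negative degrees. The cone of the induced map on quotients is
$$\cdots\to C_3\to C_2\stackrel{\partial_2}{\longrightarrow}C_1\stackrel{\pi}{\longrightarrow}N\to0,$$
which is strictly acyclic. Hence $\eta$ is a quasi-isomorphism. Functoriality and the last assertion can be read off the formulas.
\end{proof}

\section{From exact categories to chain complexes}

The space $N(E)$ is functorial for isomorphisms only. To deal with quasi-isomorphisms, we treat strings of them as objects, as in the proof of \cite[Lemma 5]{Sch10b}.

\begin{proposition}\label{prop:stable}
Let $\E$ be a semi-idempotent complete exact form category with strong duality. Then $P^\infty(\E)\to P^\infty(\Ch_b\E,\quis)$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
Let $\D=\RR_{p_1}\cdots\RR_{p_r}\E$. By (\ref{eqn:compatible}) and Definition \ref{dfn:chainform}, we have
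$$\RR_{p_1}\cdots\RR_{p_r}\Ch_b\E=\Ch_b\D$$
as exact form categories. The weak equivalences on the left are precisely the maps whose cone is strictly acyclic over $\D$. To see this, note that a bounded acyclic complex over $\E$ is exact in the abelian category of (S1), so its cycles lie in $\E$ by induction from the lowest degree. Since taking cycles is an exact functor on exact complexes, the cycles of a pointwise acyclic complex over $\D$ lie in $\D$.

Thus Lemma \ref{lem:surgery} applies to every quadratic space in $\Ch_b\D$. We choose direct sums and cokernels in $\E$ once and for all, and form them pointwise in $\D$. Then all constructions below commute strictly with the simplicial operators in $p_1,\dots,p_r$.

For a small category $\W$, let $\W_m$ be the groupoid of strings of $m$ composable arrows in $\W$ and isomorphisms of such strings. The inclusion of objects gives a natural homotopy equivalence $|\W|\to|m\mapsto\W_m|$. Indeed, for fixed $l$, the $l$-simplices of the groupoids $\W_m$ form the nerve of the category of strings of $l$ isomorphisms in $\W$, which is equivalent to $\W$. If $\W$ is a groupoid, then the constant strings give an equivalence $\W\to\W_m$. Put
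$$G_m(\D)=(w\Quad\Ch_b\D)_m,\qquad Y^r_m=|G_m(\RR^{(r)}_\bullet\E)|,\qquad Y_m^\infty=\bigcup_rY^r_m.$$
By these remarks and (S2), it suffices to show for each fixed $m$ that the map
$$\iota:P^\infty(\E)\longrightarrow Y^\infty_m,$$
given by constant strings of complexes in degree $0$, is a homotopy equivalence. Sending a string $E^0\to\dots\to E^m$ to $N(E^m)$ defines a map $N:Y_m^\infty\to P^\infty(\E)$, and $N\iota\simeq1$ by the last assertion of Lemma \ref{lem:surgery}.

We claim that the restriction of $\iota N$ to $Y^r_m$ is homotopic in $Y^{r+1}_m$ to the inclusion. Given a string in $G_m(\D)$, let $\hat E$ be the complex which Lemma \ref{lem:surgery} assigns to $E^m$. Equip
$$W^j=\hat E\oplus\Cone(1_{E^j}),\qquad0\leq j\leq m,$$
with the form pulled back from $\hat E$. This is again a string of quadratic spaces and form preserving quasi-isomorphisms. The map $E^j\to E^m\to\hat E$ and the inclusion of $E^j$ in its cone define a form preserving quasi-isomorphism $E^j\rightarrowtail W^j$ which is an admissible monomorphism. Consider the two filtrations
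$$0\subset E^j\subset W^j\qquad\text{and}\qquad\hat E_{<0}\subset\hat E_{\leq0}\subset W^j,$$
regarded as $M_{-1}\subset M_0\subset M_1$. Here $\hat E_{<0}$ and $\hat E_{\leq0}$ are the subcomplexes of $\hat E$ formed by the terms in the indicated degrees. Both filtrations satisfy (\ref{eqn:compatible}), the second for degree reasons. Their graded pieces are
$$(0,\ E^j,\ W^j/E^j)\qquad\text{and}\qquad\bigl(\hat E_{<0},\ N(E^m),\ (\hat E/\hat E_{\leq0})\oplus\Cone(1_{E^j})\bigr).$$
As $W^j/E^j$ and $\Cone(1_{E^j})$ are acyclic and $\hat\ffi$ is an isomorphism, both filtered objects are quadratic spaces in $\RR_1\Ch_b\D$. The maps $W^j\to W^{j+1}$ respect both filtrations and are quasi-isomorphisms on graded pieces. We obtain two functors
$$G_m(\D)\longrightarrow G_m(\RR_1\D).$$
The two faces of $M_{-1}\subset M_0\subset M_1$ are $M_0/M_{-1}$ and $M_1$. So these functors give two homotopies $Y^r_m\times\Delta^1\to Y^{r+1}_m$. The first joins the inclusion to the map given by the string $W$, and the second joins $\iota N$ to the same map. This proves the claim.

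By compactness, every map $g$ from a point or a sphere to $Y_m^\infty$ is therefore freely homotopic to $\iota Ng$. Hence $N$ is injective on $\pi_0$ and on the homotopy groups at every base point. As $N\iota$ is a homotopy equivalence, so is $\iota$.
\end{proof}

We can now prove \cite[Theorem 10.5]{Sch24}.

\begin{theorem}\label{thm:main}
Let $(\E,\sharp,\can,Q)$ be an exact form category with strong duality. Then the inclusion of $\E$ as complexes in degree $0$ induces a homotopy equivalence
$$GW(\E,i,Q)\stackrel{\sim}{\longrightarrow}GW(\Ch_b\E,\quis,Q).$$
\end{theorem}

\begin{proof}
If $\E$ is semi-idempotent complete, the two hypotheses of Proposition \ref{prop:criterion} hold by (S4) and Proposition \ref{prop:stable}, and we are done.

In general, extend $\sharp$ and $Q$ to the idempotent completion of $\E$ by letting $(X,e)^\sharp=(X^\sharp,e^\sharp)$ and letting $Q(X,e)$ be the image of $e^\bullet$. The axioms pass to retracts. Let $\E^\flat$ be the full subcategory of those objects $Y$ for which there is a $U\in\E$ with $Y\oplus U\in\E$, up to isomorphism. It is closed under extensions and duality, and it is semi-idempotent complete.

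A bounded complex over $\E$ which is acyclic over $\E^\flat$ is acyclic over $\E$. Indeed, it is strictly acyclic over $\E^\flat$, with cycles $Z_i$, say. Choose $U_i\in\E$, almost all zero, with $Z_i\oplus U_i\in\E$. Adding the contractible complexes $1:U_i\to U_i$ in degrees $i+1,i$ makes the complex strictly acyclic over $\E$. So Lemma \ref{lem:cofinal} below applies to $\E\subset\E^\flat$ and to $\Ch_b\E\subset\Ch_b\E^\flat$, where in the second case we take complements with zero differential. This reduces the theorem for $\E$ to the theorem for $\E^\flat$.
\end{proof}

The following lemma is proved by degreewise group completion, as is the more general cofinality theorem for exact categories in \cite[\S 4]{Sch24}.

\begin{lemma}\label{lem:cofinal}
Let $\B$ be a form category, and let $\A\subset\B$ be a full subcategory, closed under extensions and duality and equipped with the induced structure. Assume that for every $Y\in\B$ there is a $U\in\A$ with $Y\oplus U\in\A$. Then $GW(\A)\to GW(\B)$ is a homotopy equivalence.
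\end{lemma}

\begin{proof}
The assumption passes to $S_n\A\subset S_n\B$: add a split filtered object whose graded pieces are complements for those of the given object. A single $U$ serves for any finite set of objects $Y$, and we may replace $U$ by the hyperbolic space $U\oplus U^\sharp$.

Let $X_n\subset Z_n$ be the realization of either $wS_n\A\subset wS_n\B$ or $w\Quad\RR_n\A\subset w\Quad\RR_n\B$. These are full inclusions of symmetric monoidal categories. So every finite subcomplex of $Z_n$ is carried into $X_n$ by adding a suitable vertex of $X_n$. Therefore $H_*(Z_n,X_n)[\pi_0(X_n)^{-1}]=0$, and inverting $\pi_0X_n$ in $H_*(Z_n)$ inverts all of $\pi_0Z_n$. By (S5), the map of loop spaces $\Omega\mathbf BX_n\to\Omega\mathbf BZ_n$ is a homology isomorphism, hence a homotopy equivalence. Thus $\mathbf BX_n\to\mathbf BZ_n$ is a homotopy equivalence for all $n$, and so is $\mathbf B|X_\bullet|\to\mathbf B|Z_\bullet|$.

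The monoids $\pi_0|X_\bullet|$ and $\pi_0|Z_\bullet|$ are groups. In the first case they are trivial. In the second case, taking $M_{-1}=M_0$ to be the diagonal in $(Y,\xi)\perp(Y,-\xi)$ gives a $1$-simplex joining this space to $0$. By (S5), $|X_\bullet|\to|Z_\bullet|$ is a homotopy equivalence in both cases. The lemma follows by taking homotopy fibres.
\end{proof}

\end{document}
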